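# Partition function zeros at first-order phase transitions: Sharp bounds at multiple points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biskup, Borgs, Chayes, Kleinwaks and Kotecký located the zeros of periodic partition functions near two-phase coexistence up to an error $O(e^{-\tau L})$, where $L$ is the side of the $d$-dimensional torus. Near multiple points their error is a power of $L$, and their description is complete only under a convexity condition that fails at physical multiple points. We show that, without this condition, one equation in the infinite-volume free energies locates all zeros up to $O(L^{-d}(L^de^{-\tau L})^{1/(q-1)})$, where $q$ is the number of coexisting phases. This bound is optimal under their assumptions. We then drop their remaining non-degeneracy condition. Exponential accuracy persists whenever the free energies have contact of finite order. If no two phases coexist on an open set, this is automatic for up to three coexisting phases. For four phases we give a counterexample.

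## 1. Introduction

### 1.1. Motivation

Yang and Lee [15] explained phase transitions by the accumulation of complex zeros of the partition function at physical values of the parameters. For first-order transitions, this picture was made quantitative by Biskup, Borgs, Chayes, Kleinwaks and Kotecký [2, 3]. They start from a representation supplied by Pirogov–Sinai theory [5]. On a torus of side $L$ and volume $N=L^d$, the partition function depends on a complex parameter $z$ as
$$
Z_L(z)=F_L(z)+O\bigl(\epsilon_L\zeta(z)^N\bigr),\qquad F_L=\sum_{m=1}^r q_m\zeta_m^N,\qquad \epsilon_L=Ne^{-\tau L}. \tag{1.1}
$$
Here $-\log\zeta_m$ is the metastable free energy of phase $m$, the number $q_m$ is its degeneracy, and $\zeta=\max_m|\zeta_m|$. A refined form of (1.1) is assumed in [3] and verified for a class of low-temperature spin models in [4].

To our knowledge, [3] is still the most precise general treatment. Where only two phases compete, it locates the zeros up to $O(e^{-\tau L})$. This bound deteriorates as a third phase approaches stability [3, Theorem 2.3]. Within distance $o(N^{-1+1/(2q)})$ of a point where $q\ge3$ phases coexist, the error is $N^{-1-1/q}$ [3, Theorem 2.5].

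These regimes are shown to cover all zeros when the derivatives $v_m=\partial_z\zeta_m/\zeta_m$ of the coexisting phases form a strictly convex polygon. However, if the $\zeta_m$ are real on the real axis, then the $v_m$ are collinear at every real multiple point. The example $\zeta_\pm=e^{\pm z}$, $\zeta_0=e^{z^2}$ shows what can then happen. All three terms of $F_L$ are comparable along a segment of length $N^{-1/2}$, most of which lies outside both regimes.

Among related results, Beraha, Kahane and Weiss [1] and Sokal [13] identify the limit set of the zeros of $F_L$ when the $\zeta_m$ are analytic. Zeros of similar sums are counted in semiclassical analysis; see [8, Sect. 7]. In the present problem the free energies need not continue analytically across the transition [7, 9]. A phenomenological study of zeros at a physical triple point appears in [11].

### 1.2. Basic ideas

In [3], the partition function is compared with a simple analytic function, whose choice depends on the region, and that function is bounded from below. Near a multiple point the comparison function comes from linearizing the free energies, which limits the accuracy to a power of $L$.

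We bound $Z_L$ itself from below. If $q$ phases compete at $z$, then one of $Z_L(z),\dots,Z_L^{(q-1)}(z)$ has its natural size. This determines $|Z_L|$, up to constant factors, from the distances to at most $q-1$ nearby zeros. Hence $|Z_L-F_L|<|Z_L|$ outside exponentially small discs, and we can compare winding numbers. This step does not require $F_L$ to be analytic and uses nothing about the shape of the phase diagram.

The derivative bound is a quantitative form of the Vandermonde argument used in [3, Sect. 4.1] to bound multiplicities. When some of the $v_m$ coincide, we use derivatives of a Wronskian instead. Wronskians are a classical tool for zeros of exponential sums; see [14].

### 1.3. Discussion of assumptions and results

Our first three theorems use only part of the hypotheses of [3]. Their sole non-degeneracy condition is that coexisting phases have distinct $v_m$. Theorem 2.1 gives the size of $Z_L$, Theorem 2.2 locates the zeros, and Theorem 2.3 shows that the error bound is optimal.

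Some condition of this kind is needed, since two phases with $\zeta_1=-\zeta_2$ can cancel identically. In the analytic setting of [13], one only forbids coexistence on an open set. We ask whether this alone gives exponential accuracy. Theorem 2.4 shows that contact of finite order suffices. Theorem 2.5 then answers the question: yes for at most three coexisting phases, and no for four. The positive part combines Carleman's similarity principle (see [6]) with the uniqueness argument familiar from Borel summation (see [12]).

## 2. Main results

### 2.1. Assumptions

Fix $d\ge2$, a domain $\mathcal O\subset\mathbb C$, and functions $\zeta_m:\mathcal O\to\mathbb C$ indexed by $m\in\mathcal R=\{1,\dots,r\}$. We keep the notation $N,\zeta,v_m,F_L,\epsilon_L$ of Sect. 1.1 and write $\mathbb D_\rho(z)$ for an open disc. Let $t_m=\log(\zeta/|\zeta_m|)\in[0,\infty]$ and put
$$
\begin{gathered}
\mathcal S_m=\{t_m=0\},\qquad \mathcal S_\epsilon(m)=\{t_m<\epsilon\},\\
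\mathcal U_\epsilon(\mathcal Q)=\{t_m<\epsilon\text{ for all }m\in\mathcal Q,\ \ t_n>\epsilon/2\text{ for all }n\notin\mathcal Q\}.
\end{gathered}\tag{2.1}
$$
The phases in $\mathcal Q(z)=\{m:z\in\mathcal S_m\}$ are called *stable* at $z$.

**Assumption A.**

(1) $\zeta>0$ in $\mathcal O$.

(2) Each $\zeta_m$ is $C^2$, and $\partial_{\bar z}\zeta_m=0$ on $\mathcal S_m$.

(3) If $m\neq n$, then $v_m\ne v_n$ on $\mathcal S_m\cap\mathcal S_n$.

**Assumption B.** There are positive constants $\kappa,\tau,C_0,q_1,\dots,q_r$ such that the following holds for all $L$ in an infinite set $\mathbb L\subset\mathbb N$.

(1) $Z_L$ is analytic in $\mathcal O$.

(2) On $\mathcal S_{\kappa/L}(m)$ there is an analytic function $\zeta_m^{(L)}=\zeta_me^{\theta_{m,L}}$ with
$$
|\theta_{m,L}|\le e^{-\tau L},\qquad |\partial_z\theta_{m,L}|+|\partial_{\bar z}\theta_{m,L}|\le e^{-\tau L}. \tag{2.2}
$$

(4) For each $\mathcal Q\subset\mathcal R$,
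$$
\Bigl|Z_L-\sum_{m\in\mathcal Q}q_m[\zeta_m^{(L)}]^N\Bigr|\le C_0\epsilon_L\zeta^N\quad\text{on }\mathcal U_{\kappa/L}(\mathcal Q). \tag{2.3}
$$

The numbering follows [3], and each condition is implied by its counterpart there. We have omitted the convexity condition A4, all of B3, and the bounds on derivatives in B4.

If $d=2$ we take $\kappa\ge2\tau$. Thus, in every dimension,
$$
e^{-\kappa N/(2L)}\le e^{-\tau L}\quad\text{for large }L. \tag{2.4}
$$

*Remark 1.* The inequality $\kappa\ge2\tau$ is automatic for $d=2$ once some phase $n$ is stable at one point and unstable at another. Indeed, let $\kappa/2<\kappa'<\kappa$. For large $L$ there is a point $z$ with $t_n(z)=\kappa'/L$. Apply (2.3) at $z$ with $\mathcal Q=\{m:t_m(z)<\kappa/L\}$ and with $\mathcal Q\setminus\{n\}$. Subtracting gives $e^{-\kappa'L}=O(\epsilon_L)$, so $\kappa'\ge\tau$.

By (2.2) and (2.4), the sum in (2.3) differs from $F_L$ by $O(\epsilon_L\zeta^N)$ on $\mathcal U_{\kappa/L}(\mathcal Q)$. These sets cover $\mathcal O$. Given B2, condition B4 is therefore equivalent for large $L$ to
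$$
|Z_L-F_L|\le C_1\epsilon_L\zeta^N\quad\text{in }\mathcal O \tag{2.5}
$$
for some constant $C_1$.

### 2.2. Partition function zeros

Zeros of $Z_L$ are always counted with multiplicity. For a compact set $\mathcal D\subset\mathcal O$, let $\mathcal D_L$ be its closed $1/L$-neighborhood. We first describe the size of the partition function.

**Theorem 2.1.** *Suppose that Assumptions A1–3 and B hold, and let $\mathcal D\subset\mathcal O$ be compact. There are constants $\eta,c\in(0,1)$ and $C<\infty$ such that the following holds for all large $L\in\mathbb L$ and all $z\in\mathcal D_L$. Let $z_1,\dots,z_k$, with $k=k_L(z)$, be the zeros of $Z_L$ in $\mathbb D_{c/N}(z)$. Let $p_L(z)$ be the number of phases with $|\zeta_m(z)|^N\ge\eta\,\zeta(z)^N$. Then $k_L(z)\le p_L(z)-1$, and*
$$
C^{-1}\prod_{i=1}^kN|z-z_i|\ \le\ \frac{|Z_L(z)|}{\zeta(z)^N}\ \le\ C\prod_{i=1}^kN|z-z_i|. \tag{2.6}
$$

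We will compare the zeros with the solutions of
$$
F_L(z)=\sum_{m\in\mathcal R}q_m\zeta_m(z)^{L^d}=0. \tag{2.7}
$$
Since $F_L$ need not be analytic, we must say how these are counted. If $\mathcal V$ is a bounded open set and $F_L\ne0$ on $\partial\mathcal V$, the *number of solutions* in $\mathcal V$ is the Brouwer degree of $F_L$, that is, its winding number along $\partial\mathcal V$. For analytic $F_L$ this is the usual count. If it is non-zero, then $F_L$ vanishes somewhere in $\mathcal V$.

**Theorem 2.2.** *In the setting of Theorem 2.1, let $q=\max_{z\in\mathcal D}|\mathcal Q(z)|\ge2$. There is a constant $K$ such that the following holds for all large $L\in\mathbb L$. Let $\mathcal V_L$ be the union, over the zeros $z\in\mathcal D_L$ of $Z_L$, of the discs with center $z$ and radius*
$$
\delta_L(z)=KN^{-1}\epsilon_L^{1/k_L(z)}. \tag{2.8}
$$

(1) *Every solution of (2.7) in $\mathcal D$ lies in $\mathcal V_L$.*

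(2) *Each component of $\mathcal V_L$ that meets $\mathcal D$ consists of at most $q-1$ discs. It has no solution of (2.7) on its boundary, and it contains as many solutions as zeros of $Z_L$.*

(3) *If $z\in\mathcal D$ is a zero with $k_L(z)=1$, then $F_L$ vanishes at exactly one point of $\mathbb D_{Ke^{-\tau L}}(z)$.*

In other words, (2.7) accounts for all zeros in $\mathcal D$ with an error of order at most
$$
L^{-d}\bigl(L^de^{-\tau L}\bigr)^{1/(q-1)}. \tag{2.9}
$$
The error is $O(e^{-\tau L})$ as soon as all but two phases satisfy $|\zeta_m|^N<\eta\zeta^N$. The next theorem identifies exactly where the assumptions allow a zero to be, and shows that (2.9) is attained.

**Theorem 2.3.** (1) *Suppose that Assumptions A1–3 and B hold. Let $\mathcal O'$ be a domain with compact closure in $\mathcal O$, and let $z_L\in\mathcal O'$. Then $F_L(z_L)=O(\epsilon_L\zeta(z_L)^N)$ if and only if there are functions $\widetilde Z_L$ with $\widetilde Z_L(z_L)=0$ that satisfy Assumption B in $\mathcal O'$ for large $L$, with all data except $Z_L$ and $C_0$ unchanged.*

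(2) *For all $q\ge2$, $d\ge2$ and $\tau>0$ there is an example with $q$ phases, satisfying all assumptions of [3] including A4, in which $Z_L$ has a zero whose distance from every solution of (2.7) is at least a positive constant times (2.9).*

### 2.3. Degenerate coexistence

We now give up Assumption A3. For distinct $m,n\in\mathcal Q(z_0)$, define the *order of contact* at $z_0$ by
$$
\nu_{mn}=\sup\Bigl\{j\ge1:\ \frac{\zeta_m(z)}{\zeta_n(z)}-\frac{\zeta_m(z_0)}{\zeta_n(z_0)}=O(|z-z_0|^j)\Bigr\}.
$$
Assumption A3 says that all these orders equal one.

**Theorem 2.4.** *Suppose that Assumptions A1–2 hold and that Assumption B holds for all large integers $L$. Let $q\ge2$ phases coexist at $z_0$, with all orders of contact finite. Put*
$$
s=\sum_{\{m,n\}\subset\mathcal Q(z_0)}(\nu_{mn}-1),\qquad \mu=q-1+s,
$$
*where the sum runs over unordered pairs of distinct phases. Then there are a closed disc $\mathcal D$ centered at $z_0$ and constants $c,K>0$ such that the following holds for large $L$. For $z\in\mathcal D_L$, the number $k_L(z)$ of zeros of $Z_L$ in $\mathbb D_{cN^{-1-s}}(z)$ is at most $\mu$. Claims (1) and (2) of Theorem 2.2 hold with $\mu$ in place of $q-1$ and with*
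$$
\delta_L(z)=KN^{-1-s}\bigl(N^{s(\mu+1)}\epsilon_L\bigr)^{1/k_L(z)}\ \le\ KN^{-1}(N^s\epsilon_L)^{1/\mu}. \tag{2.10}
$$

For two phases with contact of order $\nu$, the last expression is $Ke^{-\tau L/\nu}$. This is again optimal, as one sees from $\zeta_1=1$, $\zeta_2=-e^{z^\nu}$ and $Z_L=\zeta_1^N+\zeta_2^N+\epsilon_L$ with $L$ odd.

It remains to decide when the contact must be finite. The following is the no-degenerate-dominance condition of [13], adapted to our setting.

**Assumption A3′.** If $m\ne n$, then $\mathcal S_m\cap\mathcal S_n$ has empty interior.

**Theorem 2.5.** *Consider data that satisfy Assumptions A1–2 and A3′, and Assumption B for all large integers $L$.*

(1) *If $2\le|\mathcal Q(z_0)|\le3$, then all orders of contact at $z_0$ are finite. In particular, Theorem 2.4 applies.*

(2) *For every $d\ge2$ there are such data with four phases and $0\in\mathcal O$ for which, for all large odd $L$, the function $Z_L$ has a zero $z_L\to0$ at distance at least $1/L$ from every solution of (2.7).*

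### 2.4. Discussion

Under the convexity condition of [3], multiple points are isolated, and no three of the $v_m$ of the phases coexisting at such a point are collinear. A first-order expansion then shows that $p_L(z)\ge3$ only within distance $O(1/N)$ of a multiple point. By Theorems 2.1 and 2.2, all but a bounded number of the zeros in $\mathcal D$ are then located up to $O(e^{-\tau L})$.

The proof of Theorem 2.2(1–2) uses only that $F_L$ is continuous and obeys (2.5) with some $\epsilon_L\to0$. Within distance $\rho\ge1/N$ of a multiple point, where $N\rho^2\to0$, linearizing $\log\zeta_m$ replaces $\epsilon_L$ by $N\rho^2$. The resulting error is of order $N^{-1}(N\rho^2)^{1/(q-1)}$, which is $o(N^{-1-1/q})$ in the range of [3, Theorem 2.5].

Compactness enters Theorems 2.1 and 2.2(1–2) only through the value of $q$ and the bounds (3.1–3.2) below. Assumptions B2–3 of [3] supply these bounds throughout $\mathcal O$. Under them, both results hold with $q=r$ for any $\mathcal D$ at positive distance from $\partial\mathcal O$.

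Like [3], we work at the level of the assumptions and do not revisit their derivation from contour models. Accordingly, the examples in Theorems 2.3 and 2.5 are families of analytic functions, not lattice models. We also do not claim that $\mu$ in Theorem 2.4 is optimal when $q\ge3$ and $s>0$.

## 3. Partition function zeros

This section proves Theorems 2.1–2.4, using three lemmas whose proofs are given in Sect. 5. Constants may depend on the data and on $\mathcal D$, but not on $z$ or $L$. We always take $L$ large.

### 3.1. Auxiliary claims

Let
$$
\mathcal Q_L(z)=\{m:t_m(z)<3\kappa/(4L)\}.
$$
By compactness there is an $M<\infty$ such that, within distance $2/L$ of $\mathcal D$,
$$
|\partial_z\zeta_m|+|\partial_{\bar z}\zeta_m|\le M|\zeta_m|\quad\text{on }\mathcal S_{\kappa/L}(m). \tag{3.1}
$$
A limit in $\mathcal D$ of points $z_L\in\mathcal S_{\kappa/L}(m)$ lies in $\mathcal S_m$. Hence $|\mathcal Q_L(z)|\le\max_{\mathcal D}|\mathcal Q(\cdot)|$ on $\mathcal D_L$. For the same reason, Assumption A3 gives an $\alpha>0$ such that, within distance $2/L$ of $\mathcal D$,
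$$
|v_m-v_n|\ge\alpha\quad\text{on }\mathcal S_{\kappa/L}(m)\cap\mathcal S_{\kappa/L}(n),\quad m\ne n. \tag{3.2}
$$

The first lemma provides a local analytic approximation of $Z_L$.

**Lemma 3.1.** *Suppose that Assumptions A1–2 and B hold. There is a $c_0\in(0,1]$ such that, for $z\in\mathcal D_L$ and $\mathcal Q=\mathcal Q_L(z)$, the disc $\mathbb D_{c_0/L}(z)$ lies in $\mathcal U_{\kappa/L}(\mathcal Q)$ and $\log\zeta$ is $M$-Lipschitz on it. Let $g_m$ be an analytic branch of $\log\zeta_m^{(L)}$ in this disc, and let $G=\sum_{m\in\mathcal Q}q_me^{Ng_m}$. Then, uniformly in $j\ge0$,*
$$
|Z_L^{(j)}(z)|\le Cj!N^j\zeta(z)^N,\qquad |(Z_L-G)^{(j)}(z)|\le Cj!N^j\epsilon_L\zeta(z)^N, \tag{3.3}
$$
*and*
$$
|\nabla(Z_L-F_L)(z)|\le CN\epsilon_L\zeta(z)^N. \tag{3.4}
$$

The second lemma shows that a stable free energy has an asymptotic expansion in powers of $z-z_0$, although it was only assumed to be $C^2$.

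**Lemma 3.2.** *Suppose that Assumptions A1–2 hold and that Assumption B holds for all large integers $L$. Let $z_0\in\mathcal S_m$. There are numbers $a_{m,j}$, $j\ge1$, such that*
$$
\frac1{j!}\,\partial_z^j\log\zeta_m^{(L)}(z)\to a_{m,j} \tag{3.5}
$$
*as $L\to\infty$ and $z\to z_0$ subject to $m\in\mathcal Q_L(z)$. Moreover, for every $J$,*
$$
\log\frac{\zeta_m(z)}{\zeta_m(z_0)}=\sum_{j=1}^Ja_{m,j}(z-z_0)^j+O(|z-z_0|^{J+1}). \tag{3.6}
$$

In particular, $\nu_{mn}$ is the least $j$ with $a_{m,j}\ne a_{n,j}$, and it is infinite if there is no such $j$. The last lemma is a standard consequence of Hurwitz's theorem.

**Lemma 3.3.** *Fix an integer $\mu\ge0$ and $A\ge1$. For each sufficiently small $c>0$ there is a $C$ with the following property. Let $f(w)=\sum_ja_jw^j$, where $|a_j|\le A$ for all $j$ and $\max_{j\le\mu}|a_j|=1$. Then $f$ has at most $\mu$ zeros $w_i$ in $\mathbb D_c(0)$, and*
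$$
C^{-1}\prod_i|w_i|\le|f(0)|\le C\prod_i|w_i|.
$$

### 3.2. A lower bound on derivatives

The following estimate is the only place where non-degeneracy is used.

**Proposition 3.4.** *There is a $c_1>0$ such that*
$$
\max_{0\le j\le\mu}N^{-j}|Z_L^{(j)}(z)|\ge c_1N^{-s}\zeta(z)^N,\qquad z\in\mathcal D_L, \tag{3.7}
$$
*in each of the following cases:*

(1) *in the setting of Theorem 2.1, with $\eta$ small enough, $s=0$ and $\mu=p_L(z)-1$;*

(2) *in the setting of Theorem 2.4, with $\mathcal D$ small enough.*

*Proof.* Take $\mathcal Q$, $g_m$ and $G$ from Lemma 3.1, and let $m_0$ be a phase stable at $z$. Define $P_{m,j}=N^{-j}e^{-Ng_m}\partial_z^je^{Ng_m}$, so that
$$
N^{-j}G^{(j)}=\sum_{m\in\mathcal Q}q_me^{Ng_m}P_{m,j}. \tag{3.8}
$$
By the chain rule, $P_{m,j}-(g_m')^j$ is a fixed polynomial in the quantities $N^{1-i}g_m^{(i)}$, $1\le i\le j$. Each of its monomials contains a factor with $i\ge2$.

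*Case (1).* By (2.2) and (3.1), $g_m'=v_m+O(e^{-\tau L})$ is bounded on $\mathbb D_{c_0/L}(z)$. Cauchy's estimate gives $g_m^{(i)}(z)=O(L^{i-1})$. Since $L/N\to0$, we get $P_{m,j}(z)=v_m^j+o(1)$, where $v_m=v_m(z)$. Put $x_m=q_m(\zeta_m(z)/\zeta(z))^N$. Then (2.2), (3.3) and (3.8) yield, uniformly in $z$ and $j<r$,
$$
\frac{Z_L^{(j)}(z)}{N^j\zeta(z)^N}=\sum_{m\in\mathcal Q}x_mv_m^j+o(1).
$$

Let $\mathcal Q'$ be the set of the $p=p_L(z)$ phases with $|\zeta_m(z)|^N\ge\eta\zeta(z)^N$. It contains $m_0$, and it is a subset of $\mathcal Q$ for large $L$. Write
$$
\Pi(t)=\prod_{n\in\mathcal Q'\setminus\{m_0\}}(t-v_n)=\sum_{j<p}\pi_jt^j.
$$
Using (3.1) and (3.2), we find
$$
\Bigl|\sum_{j<p}\pi_j\frac{Z_L^{(j)}(z)}{N^j\zeta(z)^N}\Bigr|
=\Bigl|\sum_{m\in\mathcal Q}x_m\Pi(v_m)\Bigr|+o(1)
\ge q_{m_0}\alpha^{p-1}-\eta(2M)^{p-1}\sum_{m}q_m-o(1).
$$
For small $\eta$, the right side is bounded below by a positive constant. The $\pi_j$ are bounded, so (3.7) follows.

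*Case (2).* For $z$ near $z_0$ we have $\mathcal Q\subset\mathcal Q(z_0)$, and we may treat each such subset separately. Let $p=|\mathcal Q|$, and let $s'\le s$ be the sum of $\nu_{mn}-1$ over the pairs in $\mathcal Q$. Consider the normalized Wronskian and its leading part,
$$
W=\det(P_{m,j})_{m\in\mathcal Q,\,0\le j<p},\qquad V=\prod_{m,n\in\mathcal Q,\ m<n}(g_n'-g_m').
$$
By (3.5), the derivatives of $g_m$ of any fixed positive order are bounded at $z$. Hence $W^{(s')}(z)=V^{(s')}(z)+O(1/N)$.

As $z\to z_0$ and $L\to\infty$, the quantity $V^{(s')}(z)/s'!$ tends to the coefficient of $t^{s'}$ in the formal series
$$
\prod_{m<n}\ \sum_{j\ge1}j(a_{n,j}-a_{m,j})t^{j-1}.
$$
This coefficient equals $\prod_{m<n}\nu_{mn}(a_{n,\nu_{mn}}-a_{m,\nu_{mn}})$, which is not zero. Thus $|W^{(s')}(z)|$ is bounded below once $\mathcal D$ is small and $L$ is large.

Cramer's rule applied to (3.8) gives, in a neighborhood of $z$,
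$$
q_{m_0}W=e^{-Ng_{m_0}}\sum_{j<p}\Gamma_j\,N^{-j}G^{(j)}.
$$
The cofactors $\Gamma_j$ and their first $s'$ derivatives are bounded at $z$. Differentiate this identity $s'$ times. Since $|e^{Ng_{m_0}(z)}|=(1+o(1))\zeta(z)^N$, we obtain
$$
|W^{(s')}(z)|\le CN^{s'}\zeta(z)^{-N}\max_{j\le p-1+s'}N^{-j}|G^{(j)}(z)|.
$$
This proves (3.7) with $G$ in place of $Z_L$. Since $\epsilon_L=o(N^{-s})$, the second bound in (3.3) transfers it to $Z_L$. ∎

### 3.3. Proofs of Theorems 2.1, 2.2 and 2.4

We treat the three theorems together, with $s=0$ in the first two. Put
$$
\lambda=N^{-1-s},\qquad b=N^{-s(\mu+1)}.
$$

*Size of $Z_L$.* Fix $z\in\mathcal D_L$, take $\mu$ as in Proposition 3.4, and let
$$
\sigma=\max_{j\le\mu}\lambda^j|Z_L^{(j)}(z)|/j!.
$$
By (3.7) and (3.3), $C^{-1}b\,\zeta(z)^N\le\sigma\le C\zeta(z)^N$. For $j>\mu$, the bound (3.3) gives
$$
\lambda^j|Z_L^{(j)}(z)|/j!\le CN^{-sj}\zeta(z)^N\le Cb\,\zeta(z)^N\le C'\sigma.
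$$
So Lemma 3.3 applies to $f(w)=Z_L(z+\lambda w)/\sigma$. Only finitely many values of $\mu$ occur, and we use the same $c$ for all of them. We conclude that $Z_L$ has $k_L(z)\le\mu$ zeros $z_i$ in $\mathbb D_{c\lambda}(z)$, and that
$$
C^{-1}b\prod_i\frac{|z-z_i|}{\lambda}\le\frac{|Z_L(z)|}{\zeta(z)^N}\le C\prod_i\frac{|z-z_i|}{\lambda}. \tag{3.9}
$$
This proves Theorem 2.1 and the first claim of Theorem 2.4.

*Comparison with $F_L$.* In the setting of Theorem 2.2 we now take $\mu=q-1$. Both (2.8) and (2.10) then read
$$
\delta_L(z)=K\lambda(\epsilon_L/b)^{1/k_L(z)},
$$
and these radii are $o(\lambda)$ for fixed $K\ge1$. If a component of $\mathcal V_L$ contained more than $\mu$ discs, some $\mu+1$ of them would have a connected union. Their centers would be within $o(\lambda)$ of each other, contradicting $k_L\le\mu$.

Now let $z\notin\mathcal V_L$ be within distance $1/(2L)$ of $\mathcal D$. Let $z_1,\dots,z_k$ be the zeros in $\mathbb D_{c\lambda/2}(z)$. They lie in $\mathcal D_L$ and are less than $c\lambda$ apart, so $k_L(z_i)\ge k$. Since $\epsilon_L/b<1$, this gives
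$$
|z-z_i|\ge\delta_L(z_i)\ge K\lambda(\epsilon_L/b)^{1/k}.
$$
Every other factor in the product (3.9) is at least $c/2$. With $c_2=C^{-1}(c/2)^\mu$, which does not depend on $K$, we get
$$
|Z_L(z)|\ge c_2K\epsilon_L\zeta(z)^N.
$$
This also holds for $k=0$, because $b\ge K\epsilon_L$ for large $L$.

Fix $K\ge1$ with $c_2K>C_1$. Then (2.5) implies $|Z_L(z)-F_L(z)|<|Z_L(z)|$. In particular $F_L(z)\ne0$, which proves claim (1). The same inequality holds on the boundary of any component of $\mathcal V_L$ that meets $\mathcal D$. The functions $Z_L+t(F_L-Z_L)$, $0\le t\le1$, therefore do not vanish there. Claim (2) follows from homotopy invariance of the degree. This completes the proof of Theorem 2.4.

*Isolated zeros.* It remains to prove Theorem 2.2(3). If $k_L(z)=1$, the disc $\mathbb D_{Ke^{-\tau L}}(z)$ is a component of $\mathcal V_L$, so it contains a solution by claim (2). Applying (2.6) at points tending to $z$ gives
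$$
|Z_L'(z)|\ge c_2N\zeta(z)^N.
$$
By (3.3) and (3.4), the real differential of $F_L$ differs from multiplication by $Z_L'(z)$ by $O(N\epsilon_L\zeta(z)^N)$ throughout the disc. Hence $F_L$ is injective there. ∎

### 3.4. Proof of Theorem 2.3

(1) The "if" part is (2.5) for $\widetilde Z_L$. Conversely, suppose that $F_L(z_L)=O(\epsilon_L\zeta(z_L)^N)$. By (2.5), the same bound holds for $Z_L(z_L)$. Proposition 3.4(1), with $\mathcal D=\overline{\mathcal O'}$, gives an index $j<r$ such that $|Z_L^{(j)}(z_L)|\ge c_1N^j\zeta(z_L)^N$. Define
$$
\widetilde Z_L=Z_L-\frac{Z_L(z_L)}{Z_L^{(j)}(z_L)}\,Z_L^{(j)}.
$$
This function is analytic and vanishes at $z_L$. By (3.3), it differs from $Z_L$ by $O(\epsilon_L\zeta^N)$ in $\mathcal O'$. So it satisfies Assumption B there.

(2) Let $\mathcal O=\mathbb C$, $\omega=e^{2\pi i/q}$, $\kappa=2\tau$ and $L\equiv1\pmod q$. For $m=1,\dots,q$, set
$$
q_m=1,\qquad \zeta_m(z)=\zeta_m^{(L)}(z)=\omega^me^{\omega^mz},\qquad Z_L=F_L-\epsilon_L.
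$$
Then $\zeta\ge1$, and the $v_m=\omega^m$ are distinct and in strictly convex position. By (2.4), the $\ell$-th derivative of the error term in (2.3) is $O(N^\ell\epsilon_L\zeta^N)$. Thus all assumptions of [3] hold.

Since $N\equiv1\pmod q$, we have $F_L(z)=E(Nz)$, where
$$
E(w)=\sum_{m=1}^q\omega^me^{\omega^mw}=\frac{q\,w^{q-1}}{(q-1)!}+O(w^{2q-1}).
$$
The origin is an isolated zero of $E$. The equation $E(w)=\epsilon_L$ has a solution with $|w|$ of exact order $\epsilon_L^{1/(q-1)}$, and $w/N$ is the required zero of $Z_L$. ∎

## 4. Characterization of degenerate points

Here we prove Theorem 2.5.

### 4.1. Auxiliary claims

We use the Cauchy transform
$$
T\varphi(z)=\frac1\pi\int\frac{\varphi(w)}{z-w}\,d^2w.
$$
If $\varphi$ is bounded and supported in a disc of radius $\rho$, then $\|T\varphi\|_\infty\le2\rho\|\varphi\|_\infty$. Moreover, $T\varphi$ lies in $W^{1,p}_{\rm loc}$ for all $p<\infty$, and $\partial_{\bar z}T\varphi=\varphi$. The next lemma is the similarity principle; we include its standard proof.

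**Lemma 4.1.** *Let $\Omega$ be an open subset of a disc of radius $\rho$. Let $H:\Omega\to\mathbb C^n$ be $C^1$ with $|\partial_{\bar z}H|\le\Lambda|H|$, where $\Lambda\rho\le1/6$. Then there is an analytic $\phi:\Omega\to\mathbb C^n$ with $\frac12|\phi|\le|H|\le\frac32|\phi|$.*

*Proof.* Define the matrix $B=(\partial_{\bar z}H)H^*/|H|^2$ at the points of $\Omega$ where $H\ne0$, and let $B=0$ elsewhere. Then $\|B\|\le\Lambda$, and $\partial_{\bar z}H=BH$ in $\Omega$. The map $\Phi\mapsto I+T(B\Phi)$ is a contraction of ratio at most $1/3$ on bounded matrix functions. Its fixed point satisfies $\|\Phi-I\|_\infty\le1/2$ and $\partial_{\bar z}\Phi=B\Phi$. So $\phi=\Phi^{-1}H$ satisfies $\partial_{\bar z}\phi=0$ weakly, and it is analytic by Weyl's lemma. ∎

We also need a classical fact [10, Chapter III]. If $\psi\not\equiv0$ is bounded and analytic on a closed half-plane $\operatorname{Re}\xi\ge R$, then
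$$
\int\frac{\log|\psi(R+iy)|}{1+y^2}\,dy>-\infty.
$$
In particular, such a function cannot be $O(e^{-c|\xi|})$ with $c>0$.

### 4.2. At most three phases

*Proof of Theorem 2.5(1).* Take $z_0=0$ and work in a small disc in which only phases from $\mathcal Q(0)$ can be stable. For these phases let $\ell_m=\log(\zeta_m/\zeta_m(0))$, so that
$$
t_m=\max_{n\in\mathcal Q(0)}\operatorname{Re}(\ell_n-\ell_m).
$$
We first observe that
$$
|\partial_{\bar z}\ell_m|\le Ct_m. \tag{4.1}
$$
Where $t_m=0$, this is Assumption A2. Elsewhere, choose $L$ with $\kappa/(2L)\le t_m<\kappa/L$. Then (2.2) gives $|\partial_{\bar z}\ell_m|\le e^{-\tau L}\le2t_m/(\kappa\tau)$.

Suppose that some order of contact is infinite. Infinite contact is a transitive relation, so there are two cases.

*Case 1: all pairs in $\mathcal Q(0)$ have infinite contact.* Fix $n\in\mathcal Q(0)$ and let $H=(\ell_m-\ell_n)_{m\in\mathcal Q(0)}$. Then $t_m\le2|H|$, and (4.1) gives $|\partial_{\bar z}H|\le C|H|$. The analytic function $\phi$ from Lemma 4.1 vanishes to infinite order at $0$, because $H$ does. Hence $H\equiv0$ near $0$, contradicting A3′.

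*Case 2: $\mathcal Q(0)=\{1,2,3\}$, $\nu_{12}=\infty$ and $\nu_{13}=\nu_{23}=\nu<\infty$.* Let $h=\ell_1-\ell_2$. After a rotation, (3.6) gives
$$
\ell_m-\ell_3=az^\nu+O(|z|^{\nu+1}),\qquad m=1,2,\quad a>0. \tag{4.2}
$$
We claim that
$$
|h(z)|\le C\exp(-c|z|^{-\nu}). \tag{4.3}
$$

Since $t_1,t_2=O(|z|^\nu)$, both $\zeta_1^{(L)}$ and $\zeta_2^{(L)}$ are analytic in $\mathbb D_{\rho_L}(0)$, where $\rho_L=c_3L^{-1/\nu}$ and $c_3$ is small. Let $h_L=\sum_{j\ge1}b_{L,j}z^j$ be a logarithm of their ratio, minus its value at $0$. By (2.2), $|h_L-h|\le4e^{-\tau L}$ in this disc. Cauchy's estimate gives
$$
|b_{L,j}|\le C\rho_L^{-j},\qquad |b_{L+1,j}-b_{L,j}|\le8e^{-\tau L}\rho_{L+1}^{-j}.
$$
By (3.5), $b_{L,j}\to a_{1,j}-a_{2,j}=0$ as $L\to\infty$. For $j\le\tau L/2$, summing the differences therefore yields
$$
|b_{L,j}|\rho_L^j\le8\sum_{i\ge0}e^{-\tau(L+i)}\Bigl(1+\frac{i+1}L\Bigr)^{j}\le8\sum_{i\ge0}e^{-\tau(L+i)+\tau(i+1)/2}\le Ce^{-\tau L}.
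$$
Splitting the Taylor series of $h_L$ at $j=\tau L/2$, we find $|h|\le Ce^{-\tau L}+C2^{-\tau L/2}$ for $|z|\le\rho_L/2$. Given $z\ne0$, we use the largest $L$ with $|z|\le\rho_L/2$. This proves (4.3).

Next consider the open set
$$
\Omega=\bigl\{z:\ 0<|z|<\rho,\ \ \operatorname{Re}z^\nu>C_2|z|^{\nu+1}\bigr\},
$$
with $C_2$ large and $\rho$ small. By (4.2), phase 3 is unstable in $\Omega$. Hence $t_1,t_2\le|h|$ there, and (4.1) gives $|\partial_{\bar z}h|\le C|h|$. By Lemma 4.1, $|h|$ is comparable in $\Omega$ to $|\phi|$ for an analytic function $\phi$.

Fix $\beta\in(1-1/\nu,1)$. For $\operatorname{Re}\xi\ge R$, put $w=\xi+\xi^\beta$ and $z(\xi)=w^{-1/\nu}$, using principal branches. If $R$ is large, then $|\xi|/2\le|w|\le2|\xi|$ and
$$
\operatorname{Re}w\ge\cos(\pi\beta/2)\,|\xi|^\beta>C_2|w|^{1-1/\nu}.
$$
Since $\operatorname{Re}z^\nu=|w|^{-2}\operatorname{Re}w$, this shows that $z(\xi)\in\Omega$. By (4.3), the analytic function $\phi(z(\xi))$ is $O(e^{-c|\xi|/2})$ in the half-plane, so it vanishes identically.

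Thus $h=0$ on a non-empty open subset of $\Omega$. Phases 1 and 2 are both stable on that set, again contradicting A3′. ∎

### 4.3. Four phases

The proof above used the fact that a single competing phase leaves a half-plane, in the variable $z^\nu$, to the other two. Two competing phases can confine them to a narrower sector, in which non-zero analytic functions may decay like $e^{-c/|z|}$.

*Proof of Theorem 2.5(2).* Let $\kappa=1$, $\tau=1/25$ and $q_m=1$. Choose a smooth function $\chi$ that equals $1$ on $[-\pi/3,\pi/3]$ and is supported in $[-5\pi/12,5\pi/12]$. Put $h(z)=\chi(\arg z)e^{-1/z}$ and $h(0)=0$. Since $\cos(5\pi/12)>1/4$, the function $h$ is smooth, and it and each of its derivatives are $O(e^{-1/(4|z|)})$ near $0$.

On $\mathcal O=\mathbb D_\rho(0)$ define
$$
\zeta_1=1,\qquad\zeta_2=-e^{h},\qquad\zeta_3=e^{-(1+i)z},\qquad\zeta_4=e^{-(1-i)z}.
$$
For $z=x+iy$ we have $\max(|\zeta_3|,|\zeta_4|)=e^u$, where $u=|y|-x$. If $|\arg z|\ge\pi/3$, then $u\ge|z|/3$. So, for small $\rho$,
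$$
t_2\ge u-\operatorname{Re}h\ge|z|/4\qquad\text{when }|\arg z|\ge\pi/3. \tag{4.4}
$$
Thus $h=e^{-1/z}$ near every point of $\mathcal S_2\setminus\{0\}$, and Assumptions A1–2 hold. On an open subset of $\mathcal S_m\cap\mathcal S_n$, the ratio $\zeta_m/\zeta_n$ would be analytic of modulus one, hence locally constant. The formulas exclude this, so A3′ holds too.

*Construction of $\zeta_m^{(L)}$.* For $m\ne2$ take $\zeta_m^{(L)}=\zeta_m$. Let $\psi$ be smooth, equal to $1$ on $\mathbb D_4(0)$ and supported in $\mathbb D_5(0)$. Define
$$
\theta_{2,L}=-T\bigl(\psi(L\,\cdot)\,\partial_{\bar z}h\bigr),\qquad \zeta_2^{(L)}=\zeta_2e^{\theta_{2,L}}.
$$
Derivatives commute with $T$, so $\theta_{2,L}$ and its gradient are $O(Le^{-L/20})$. This gives (2.2) for large $L$. Moreover,
$$
\partial_{\bar z}(h+\theta_{2,L})=(1-\psi(Lz))\,\partial_{\bar z}h.
$$
By (4.4), the right side vanishes on $\mathcal S_{1/L}(2)$. Hence B2 holds.

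*Construction of $Z_L$.* The function $\partial_{\bar z}F_L=N\zeta_2^N\partial_{\bar z}h$ vanishes for $|\arg z|<\pi/3$. Elsewhere, (4.4) and the arithmetic–geometric mean inequality give
$$
|\partial_{\bar z}F_L|\le CN\exp\Bigl(-\frac1{4|z|}-\frac{N|z|}4\Bigr)e^{Nu}\le CNe^{-\sqrt N/2}e^{Nu}\le C\epsilon_Le^{Nu}.
$$
Let $\varphi_3$ and $\varphi_4$ be the restrictions of $\partial_{\bar z}F_L$ to the upper and lower halves of $\mathcal O$, extended by zero. Then $|\zeta_m^{-N}\varphi_m|\le C\epsilon_L$ for $m=3,4$. The function
$$
Y_L=F_L-\sum_{m=3,4}\zeta_m^N\,T\bigl(\zeta_m^{-N}\varphi_m\bigr)
$$
is therefore analytic in $\mathcal O$ and satisfies $|Y_L-F_L|\le C\epsilon_L\zeta^N$. For even $L$ we take $Z_L=Y_L$.

For odd $L$, let $z_L=10/L$. In the disc $\mathbb D_{1/L}(z_L)$ we have $e^{-L/9}\le|h|\le e^{-L/11}$ and $u\le-8/L$. Consequently,
$$
F_L=1-e^{Nh}+O(e^{-8L})=-Nh\,(1+o(1))
$$
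in this disc. So $F_L$ has no zeros there, while $Y_L(z_L)=O(\epsilon_L)$. We take $Z_L=Y_L-Y_L(z_L)$, which vanishes at $z_L$. Since $\zeta\ge1$, it satisfies (2.5), and hence B4. ∎

## 5. Technical lemmas

It remains to prove the three lemmas of Sect. 3.1.

### 5.1. Proof of Lemma 3.1

Locally, $\log\zeta$ is the maximum of finitely many $C^1$ functions $\log|\zeta_m|$. It is therefore Lipschitz along a segment, and its derivative agrees almost everywhere with that of $\log|\zeta_m|$ for a stable $m$. By (3.1), $\log\zeta$ is $M$-Lipschitz in $\mathbb D_{1/L}(z)$.

It follows that $t_m$ changes at rate at most $2M$ in this disc as long as $t_m<\kappa/L$. Take $c_0=\min\{1,\kappa/(8M)\}$ and let $|z'-z|<c_0/L$. If $t_m(z)<3\kappa/(4L)$, then $t_m(z')<\kappa/L$. If $t_n(z')\le\kappa/(2L)$, then $t_n(z)<3\kappa/(4L)$, so $n\in\mathcal Q$. Thus $z'\in\mathcal U_{\kappa/L}(\mathcal Q)$.

On $\mathbb D_{1/N}(z)$ we have $\zeta^N\le e^M\zeta(z)^N$. There, (2.5) bounds $|Z_L|$ by $C\zeta(z)^N$, and (2.3) bounds $|Z_L-G|$ by $C\epsilon_L\zeta(z)^N$. Cauchy's estimate gives (3.3).

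For (3.4), write
$$
F_L-G=\sum_{m\in\mathcal Q}q_m\zeta_m^N\bigl(1-e^{N\theta_{m,L}}\bigr)+\sum_{n\notin\mathcal Q}q_n\zeta_n^N.
$$
The first sum has gradient $O(N\epsilon_L\zeta^N)$ by (2.2) and (3.1). So does the second, by (2.4) and the bound $|\nabla\zeta_n|\le C\zeta$ near $\mathcal D$. Together with the case $j=1$ of (3.3), this proves (3.4). ∎

### 5.2. Proof of Lemma 3.2

Let $\mathcal D$ be a small closed disc centered at $z_0$. Suppose that $z\in\mathcal D$ and $m\in\mathcal Q_L(z)$. Then $m\in\mathcal Q_i(z)$ for all $i\le L$. For large $i<L$, Lemma 3.1 and (2.2) show that $\log(\zeta_m^{(i+1)}/\zeta_m^{(i)})$ is analytic and bounded by $2e^{-\tau i}$ in $\mathbb D_{c_0/(i+1)}(z)$. Summing Cauchy's estimates, we get, for large $L'\le L$,
$$
\bigl|\partial_z^j\log\zeta_m^{(L)}(z)-\partial_z^j\log\zeta_m^{(L')}(z)\bigr|\le C_j(L')^je^{-\tau L'}. \tag{5.1}
$$

At $z=z_0$ this holds for all $L\ge L'$. So the derivatives at $z_0$ converge, and we denote the limit by $j!\,a_{m,j}$. For fixed $L'$, the function $\partial_z^j\log\zeta_m^{(L')}$ is continuous at $z_0$. Letting first $z\to z_0$ and $L\to\infty$ in (5.1), and then $L'\to\infty$, gives (3.5).

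To prove (3.6), take $L=\lfloor c_4/|z-z_0|\rfloor$. The function $t_m$ is Lipschitz near $z_0$ and vanishes at $z_0$. For small $c_4$, we therefore have $t_m<3\kappa/(4L)$ on the segment $[z_0,z]$. By (3.5), the derivative of order $J+1$ of $\log\zeta_m^{(L)}$ stays bounded on this segment as $z\to z_0$. Taylor's formula for $\log\zeta_m^{(L)}$ thus has remainder $O(|z-z_0|^{J+1})$.

In that formula, replace $\zeta_m^{(L)}$ by $\zeta_m$ and the Taylor coefficients by $a_{m,j}$. By (2.2) and (5.1), the error is $O(L^Je^{-\tau L})$, which is also $O(|z-z_0|^{J+1})$. ∎

### 5.3. Proof of Lemma 3.3

The functions under consideration form a compact family for locally uniform convergence in the unit disc. Each vanishes to order at most $\mu$ at $0$. If members $f_n$ had more than $\mu$ zeros in $\mathbb D_{1/n}(0)$, a subsequential limit would contradict this by Hurwitz's theorem. So the first claim holds for all sufficiently small $c$, and we fix such a $c\le1/4$.

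Write $f(w)=u(w)\prod_i(w-w_i)$. On the circle $|w|=3/4$ we have $|f|\le4A$, and the product has modulus at least $2^{-\mu}$. By the maximum principle, $|u|\le2^{\mu+2}A$ in $\mathbb D_{3/4}(0)$. This gives the upper bound.

If the lower bound failed, there would be a sequence with $u_n(0)\to0$. A subsequence converges locally uniformly in $\mathbb D_{3/4}(0)$. The $u_n$ have no zeros in $\mathbb D_c(0)$, so the limit is identically zero by Hurwitz's theorem. Then $f_n\to0$ near the origin, contradicting $\max_{j\le\mu}|a_j|=1$. ∎
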